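\documentclass[a4paper,10pt]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\bf\Large A short proof of uniqueness in Gel'fand's inverse problem on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bl{\aa}sten, Isozaki, Lassas and Lu that a finite weighted graph satisfying the Two-Points Condition is determined by its Neumann boundary spectral data. If two graphs have the same data, then an orthogonal matrix intertwines their Schr\"odinger operators. This matrix keeps certain nonnegative vectors nonnegative, and comparing one of its columns with one of its rows shows that it is a permutation matrix. The proof uses only elementary linear algebra, and it needs the Two-Points Condition for just one of the two graphs.
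\end{abstract}

\section{Introduction}

The subject of this paper is Gel'fand's inverse boundary spectral problem on a finite weighted graph. The continuous problem, which goes back to \cite{Ge}, asks whether a Riemannian manifold is determined by its Neumann eigenvalues and the boundary values of its eigenfunctions. Bl{\aa}sten, Isozaki, Lassas and Lu \cite{BILL} posed the discrete problem and solved it under a geometric hypothesis, the Two-Points Condition. Our purpose is to prove their result by a direct argument.

Consider a finite simple graph whose vertex set is split into two nonempty parts, the \emph{interior} $G$ and the \emph{boundary} $\p G$. Each vertex has a weight $\mu_x>0$. Each pair of adjacent vertices, written $x\sim y$, has a weight $g_{xy}=g_{yx}>0$, and we put $g_{xy}=0$ for all other pairs. For $u:G\cup\p G\to\R$, set
\begin{align}
\Delta_G u(x)&=\frac1{\mu_x}\sum_{y\in G\cup\p G}g_{xy}\big(u(y)-u(x)\big), && x\in G,\label{lap}\\
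\p_\nu u(z)&=\frac1{\mu_z}\sum_{x\in G}g_{xz}\big(u(x)-u(z)\big), && z\in\p G.\label{neu}
\end{align}
Given a potential $q:G\to\R$, the eigenvalue problem
\[
(-\Delta_G+q)\phi_j=\lambda_j\phi_j\ \text{ on }G,\qquad \p_\nu\phi_j=0\ \text{ on }\p G
\]
has $N=|G|$ real solutions $\phi_j$ that are orthonormal for the inner product $\sum_{x\in G}\mu_xu_1(x)u_2(x)$; see Lemma \ref{matrix}. Any such family gives a choice of \emph{Neumann boundary spectral data} $(\lambda_j,\phi_j|_{\p G})_{j=1}^N$. The question is whether these data determine the graph and its coefficients.

\subsection{Finite graphs}

We follow the terminology of \cite{BILL}. The object $\G=(G,\p G,E,\mu,g)$ just described, with edge set $E$, is a \emph{finite weighted graph with boundary}. It is \emph{strongly connected} if any two vertices are joined by a path all of whose edges have an endpoint in $G$. The distance $d(x,y)$ is the least number of edges in a path from $x$ to $y$, where all edges of $E$ may be used.

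\begin{definition}
A vertex $x$ of a set $S\subseteq G$ is an \emph{extreme point} of $S$ if some $z\in\p G$ satisfies
\begin{equation}\label{extreme}
d(z,x)<d(z,y)\qquad\text{for all }y\in S\setminus\{x\}.
\end{equation}
In particular, $x$ is an extreme point of $\{x\}$.
\end{definition}

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}[(1)]
\item (Two-Points Condition) Every $S\subseteq G$ with $|S|\geqslant2$ has at least two extreme points.
\item Distinct interior vertices with a common neighbour in $\p G$ are adjacent.
\end{enumerate}
\end{assumption}

\begin{definition}
Let $\Phi_0:\p G\to\p G'$ be an isomorphism between the subgraphs that $\G$ and $\G'$ induce on their boundaries. The pairs $(\G,q)$ and $(\G',q')$ are \emph{spectrally isomorphic via $\Phi_0$} if $|G|=|G'|$ and, for some choice of their Neumann boundary spectral data,
\[
\lambda_j=\lambda_j',\qquad \phi_j(z)=\phi_j'(\Phi_0(z))\qquad\text{for all $j$ and all }z\in\p G.
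\]
\end{definition}

The next two statements contain Theorems 1 and 2 of \cite{BILL}.

\begin{main}\label{structure}
Let $\G,\G'$ be strongly connected finite weighted graphs with boundary, both satisfying Assumption \ref{ass}(2), and let $\G$ satisfy the Two-Points Condition. If $(\G,q)$ and $(\G',q')$ are spectrally isomorphic via $\Phi_0$, then $\Phi_0$ extends uniquely to a bijection $\Phi:G\cup\p G\to G'\cup\p G'$ such that $x\sim y$ if and only if $\Phi(x)\sim'\Phi(y)$.
\end{main}

\begin{main}\label{coefficients}
In the situation of Theorem \ref{structure}, identify the two graphs by $\Phi$. Suppose that $\mu_z=\mu'_z$ and $g_{xz}=g'_{xz}$ for all $z\in\p G$ and $x\in G$.
\begin{enumerate}[(1)]
\item The equality $\mu=\mu'$ implies $g=g'$ and $q=q'$. This applies in particular when $\mu$ and $\mu'$ are the degree functions of the two graphs.
\item The equalities $q=q'=0$ imply $\mu=\mu'$ and $g=g'$.
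\end{enumerate}
\end{main}

\begin{remark*}
In \cite{BILL}, both graphs satisfy the Two-Points Condition, and $\Phi_0$ is also given on the interior neighbours of the boundary. We need neither of these additional hypotheses. The weight of an edge between two boundary vertices appears in neither \eqref{lap} nor \eqref{neu}. Such weights are discarded, as in \cite[Section 4]{BILL}, so $g=g'$ refers to the edges with an endpoint in $G$.
\end{remark*}

\subsection{Earlier results and related inverse problems}

On manifolds, Gel'fand's problem was solved by the boundary control method \cite{BK} together with Tataru's unique continuation theorem \cite{Ta}. On graphs, the theorem of \cite{BILL} has been applied to heat equations and random walks \cite{BILL2} and to scattering on perturbed lattices \cite{BEILL}. When the graph and its edge weights are known, Li, Gao, Geng and Yang \cite{LGGY} recover vertex weights under a different geometric hypothesis, and Moradifam and Waite \cite{MW} recover wave speeds from observations on a zero forcing set. The only earlier proof of the theorem of \cite{BILL} that we know of is the original one.

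That proof uses a discrete wave equation to characterize, in terms of the data, the functions supported at one interior vertex. It realizes boundary distance functions as maximal elements of certain partially ordered sets, with a separate construction next to the boundary. A further criterion removes the spurious candidates, and each of these objects is then carried from one graph to the other. We work instead with the single orthogonal matrix that matches the two eigenbases, and show in Proposition \ref{perm} that it is a permutation matrix. This makes the wave equation, the arrival times, the ordered sets and the selection criterion unnecessary.

Several ideas are taken from \cite{BILL}, although no result of that paper is used in the proofs. Lemma \ref{isolate} takes the place of the positive wavefront of \cite[Lemma 3.5]{BILL}, and it chooses a boundary vertex as in \cite[Lemma 2.5]{BILL}. The two uses of extreme points in Proposition \ref{perm} are modelled on \cite[Lemmas 4.8 and 4.1]{BILL}, respectively. The deduction of Theorem \ref{coefficients} is essentially the one given there.

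The other tools are standard. The elimination of the boundary values in Section \ref{pre} is known as Kron reduction \cite{DB}. For the relation between powers of the Laplacian and the graph distance, see \cite{KLMST,St}. Showing that an orthogonal map which keeps given vectors nonnegative must be a permutation is the usual form of the uniqueness problem for symmetric nonnegative matrix factorization; see \cite{HSS} for a different sufficient condition.

\subsection{Examples}

The following examples illustrate the hypotheses and are not needed later.

\begin{example}
A finite tree whose boundary is its set of leaves satisfies Assumption \ref{ass}; see \cite[Section 1.3]{BILL}, which also treats lattices. By Theorem \ref{structure}, its data distinguish it from all other strongly connected graphs satisfying Assumption \ref{ass}(2), including those that violate the Two-Points Condition.
\end{example}

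\begin{example}
One extreme point per set is not enough. Take $G=\{x_1,\dots,x_4\}$, $\p G=\{z_1,z_2\}$ and $\mu\equiv1$, with $z_i$ adjacent to $x_i$ only. The Neumann condition reads $u(z_i)=u(x_i)$, and we can choose the interior edges, their weights and the potential so that $\Delta_G-q$ acts on $u|_G$ by either of the matrices
\[
\begin{pmatrix}0&0&5&0\\0&0&3&4\\5&3&3&4\\0&4&4&-3\end{pmatrix},\qquad
\begin{pmatrix}0&0&3&4\\0&0&5&0\\3&5&3&4\\4&0&4&-3\end{pmatrix}.
\]
They are conjugate under the orthogonal matrix $I_2\oplus\frac15\left(\begin{smallmatrix}3&4\\4&-3\end{smallmatrix}\right)$, so the data agree. In the first graph, the vertex of least index in any nonempty $S\subseteq G$ is extreme, and the second graph arises from the first by exchanging the indices $1$ and $2$. Yet no isomorphism fixes $z_1$, since its neighbour has degree $2$ in one graph and $3$ in the other.
\end{example}

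\medskip
Section \ref{pre} puts the eigenvalue problem in matrix form. Section \ref{propagation} constructs nonnegative vectors that detect extreme points, and Section \ref{inverse} proves the theorems.

\section{Preliminaries}\label{pre}

We give $\R^G$ the standard inner product $\langle\cdot,\cdot\rangle$ and the standard basis $(e_x)_{x\in G}$. Inequalities for vectors and matrices are meant entrywise. Throughout, $\G$ is strongly connected and satisfies Assumption \ref{ass}(2). For $x\in G$ and $z\in\p G$, put
\[
s_x=\sum_{y\in G\cup\p G}g_{xy},\qquad s_z=\sum_{y\in G}g_{yz}.
\]
Strong connectivity gives $s_z>0$. Define vectors $b_z\in\R^G$ and a symmetric matrix $H=(H_{xy})_{x,y\in G}$ by
\begin{equation}\label{H}
\begin{aligned}
b_z(x)&=\frac{g_{xz}}{s_z\sqrt{\mu_x}},\\
H_{xy}&=\Big(q(x)+\frac{s_x}{\mu_x}\Big)\delta_{xy}-\frac1{\sqrt{\mu_x\mu_y}}\Big(g_{xy}+\sum_{z\in\p G}\frac{g_{xz}g_{yz}}{s_z}\Big).
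\end{aligned}
\end{equation}

\begin{lemma}\label{matrix}
\leavevmode
\begin{enumerate}[(1)]
\item The map $u\mapsto\tilde u=(\sqrt{\mu_x}\,u(x))_{x\in G}$ is an isometry from the space of functions with $\p_\nu u=0$ onto $\R^G$. For such $u$, and for $z\in\p G$ and $x\in G$,
\[
u(z)=\langle b_z,\tilde u\rangle,\qquad \sqrt{\mu_x}\,(-\Delta_G+q)u(x)=(H\tilde u)(x).
\]
\item We have $b_z(x)\geqslant0$, with strict inequality exactly when $x\sim z$. For $x\neq y$ we have $H_{xy}\leqslant0$, with strict inequality exactly when $x\sim y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $\p_\nu u=0$ leaves $u|_G$ free and prescribes $u(z)=s_z^{-1}\sum_{y\in G}g_{yz}u(y)$. This is the first formula in (1), and substituting it into \eqref{lap} gives the second. Part (2) is read off from \eqref{H}: for distinct nonadjacent $x,y$, the sum over $z$ vanishes by Assumption \ref{ass}(2).
\end{proof}

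\section{Propagation from the Boundary}\label{propagation}

Fix any $c\geqslant\max_xH_{xx}$. Then $A=cI-H$ is a nonnegative matrix, so all vectors in the set
\[
\mathcal V=\{A^kb_z:\ z\in\p G,\ k=0,1,2,\dots\}
\]
are nonnegative.

\begin{lemma}\label{isolate}
If $x$ is an extreme point of $S\subseteq G$, then $S\cap\supp v=\{x\}$ for some $v\in\mathcal V$.
\end{lemma}

\begin{proof}
Among the boundary vertices satisfying \eqref{extreme}, let $z$ be one closest to $x$, and let $z,x_0,\dots,x_k=x$ be a shortest path. For every $i$ and every $y\in S\setminus\{x\}$,
\[
d(x_i,x)=d(z,x)-d(z,x_i)<d(z,y)-d(z,x_i)\leqslant d(x_i,y).
\]
So no $x_i$ is a boundary vertex, by the choice of $z$. Put $v=A^kb_z$. By Lemma \ref{matrix}(2),
\[
v(x)\geqslant A_{x_kx_{k-1}}\cdots A_{x_1x_0}\,b_z(x_0)>0.
\]
By the same lemma, $b_z$ is supported on the neighbours of $z$, and multiplication by $A$ can enlarge a support only by its neighbours. Hence $v(y)=0$ whenever $d(z,y)>k+1=d(z,x)$, and in particular on $S\setminus\{x\}$.
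\end{proof}

\section{The Inverse Spectral Problem}\label{inverse}

\subsection{Characterization by positivity}

\begin{proposition}\label{perm}
Let $\G$ satisfy the Two-Points Condition, let $|G'|=|G|$, and let $U:\R^G\to\R^{G'}$ be an orthogonal map with $Uv\geqslant0$ for all $v\in\mathcal V$. Then there is a bijection $\Phi:G\to G'$ such that $Ue_x=e_{\Phi(x)}$ for all $x\in G$.
\end{proposition}

\begin{proof}
Let $S$ be the set of $x\in G$ for which $Ue_x$ is not a standard basis vector. Since $U$ is invertible, it is enough to show that $S$ is empty. Suppose not, and let $x$ be an extreme point of $S$.

We first show that $Ue_x\geqslant0$. Lemma \ref{isolate} gives $v\in\mathcal V$ with $v(x)>0$ and
\[
Uv=v(x)\,Ue_x+\sum_{p\in G\setminus S}v(p)\,Ue_p.
\]
Each $Ue_p$ in the sum is a standard basis vector orthogonal to $Ue_x$, so it vanishes on $\supp Ue_x$. On that set, therefore, $v(x)\,Ue_x=Uv\geqslant0$.

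Now choose $y\in G'$ with $(Ue_x)(y)>0$, and let $f=U^{-1}e_y$. This is a unit vector with $f(x)=(Ue_x)(y)>0$, and $f\neq e_x$ because $x\in S$. So $\supp f$ contains $x$ and at least one more vertex. By the Two-Points Condition it has an extreme point $x_1\neq x$, and Lemma \ref{isolate} gives $w\in\mathcal V$ with $\supp f\cap\supp w=\{x_1\}$. Then
\[
\langle Uw,Ue_x\rangle=w(x)=0,\qquad (Uw)(y)=\langle w,f\rangle=w(x_1)f(x_1)\neq0.
\]
Thus $Uw$ and $Ue_x$ are orthogonal nonnegative vectors that are both nonzero at $y$, which is impossible.
\end{proof}

\subsection{Determination from spectral data}

Objects belonging to $(\G',q')$ carry a prime, and we identify $\p G'$ with $\p G$ by $\Phi_0$.

\begin{proof}[Proof of Theorem \ref{structure}]
By Lemma \ref{matrix}(1), $(\tilde\phi_j)$ and $(\tilde\phi'_j)$ are orthonormal eigenbases of $H$ and $H'$ with the same eigenvalues, and
\[
\langle b_z,\tilde\phi_j\rangle=\phi_j(z)=\phi'_j(z)=\langle b'_z,\tilde\phi'_j\rangle,\qquad z\in\p G.
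\]
So the orthogonal map defined by $U\tilde\phi_j=\tilde\phi'_j$ satisfies $UH=H'U$ and $Ub_z=b'_z$. Take the constant $c$ of Section \ref{propagation} larger than all diagonal entries of $H$ and $H'$. Lemma \ref{matrix}(2), applied to $\G'$, gives
\[
U(cI-H)^kb_z=(cI-H')^kb'_z\geqslant0\qquad\text{for all }z\in\p G,\ k\geqslant0.
\]
Proposition \ref{perm} now yields a bijection $\Phi:G\to G'$ with $Ue_x=e_{\Phi(x)}$. Consequently
\begin{equation}\label{equal}
H'_{\Phi(x)\Phi(y)}=H_{xy},\qquad b'_z(\Phi(x))=b_z(x)\qquad\text{for all }x,y\in G,\ z\in\p G.
\end{equation}
Extend $\Phi$ to the boundary by $\Phi_0$. By \eqref{equal} and Lemma \ref{matrix}(2), it preserves adjacency and nonadjacency for all pairs containing an interior vertex. For pairs of boundary vertices, this is the hypothesis on $\Phi_0$.

Two such extensions differ by a graph automorphism $\sigma$ of $\G$ that fixes every boundary vertex. If $\sigma(x)\neq x$, then $\{x,\sigma(x)\}$ has no extreme point. Hence the extension is unique.
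\end{proof}

\begin{proof}[Proof of Theorem \ref{coefficients}]
After the identification, \eqref{equal} says that $H=H'$ and $b_z=b'_z$.

(1) The sums over $z$ in \eqref{H} agree for the two graphs by hypothesis. If $\mu=\mu'$, the off-diagonal entries of $H=H'$ therefore give $g=g'$. Then $s_x=s'_x$, and the diagonal entries give $q=q'$. The degree functions agree because $\Phi$ is an isomorphism.

(2) Let $q=q'=0$ and $m=(\sqrt{\mu'_x})_{x\in G}$. Lemma \ref{matrix}(1), applied to the constant function $1$ on $\G'$, gives $Hm=H'm=0$ and $\langle b_z,m\rangle=\langle b_z',m\rangle=1$. Let $u$ be the function on $\G$ with $\p_\nu u=0$ and $\tilde u=m$. By the same lemma, $\Delta_Gu=0$ and $u|_{\p G}=1$. If $u$ attains its maximum at one end of an edge that meets $G$, then by \eqref{lap} or \eqref{neu} it does so at the other end. Strong connectivity forces $u\equiv1$. Since $u=\sqrt{\mu'/\mu}$ on $G$, we obtain $\mu=\mu'$, and (1) gives $g=g'$.
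\end{proof}

\end{document}
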